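\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\cc}{\mathfrak c}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Finite memory in Choquet games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $k$-tactic is a strategy which consults only the last $k$ moves of the opponent. We show that every model of ZFC has a ccc extension in which each additional move of memory helps the second player, in both the weak and the strong Choquet game. That is, for each $k\geq1$ and each of the two games, there is a zero-dimensional Hausdorff space in which she has a winning $(k+1)$-tactic but no winning $k$-tactic. The same spaces work for the games of every infinite length $\kappa$. Combined with a theorem of Brian, Dow, Milovich and Yengulalp, this shows, without any large cardinal hypothesis, that Telg\'arsky's conjecture for regular spaces is independent of ZFC. It also shows that the theorem of Coskey and Schlicht on winning tactics in the dynamic $\kappa$-Choquet game can fail for the ordinary game, even if any fixed finite number of moves may be remembered.
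\end{abstract}

\maketitle

\section{Introduction}

The Choquet games express completeness without mentioning a metric. Two players build a decreasing sequence of open sets, and player~II tries to make the intersection nonempty. In the weak game, also called the Banach--Mazur game, there are no further rules. In the strong game of \cite{choquet}, player~I also names a point in each round, and player~II must keep that point in her reply. In a complete metric space or a compact Hausdorff space, she can win by looking only at the most recent move. A strategy of this kind is called a \emph{tactic}.

When a game is used as the definition of completeness, one would like to know how much of this simplicity survives. Coskey and Schlicht \cite{cs} used the strong game of length $\kappa$ to define an analog of Polish spaces of weight $\leq\kappa$, for uncountable $\kappa=\kappa^{<\kappa}$. They proved that for such spaces a winning strategy yields a winning tactic in a dynamic variant of the game, where the moves are intersections of fewer than $\kappa$ open sets. Their argument does not apply to the ordinary game.

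For games of length $\omega$ the problem has a long history. Positive results on tactics were obtained by Galvin and Telg\'arsky \cite{gt} and, for the strong game, by Dorais and Mummert \cite{dm}. On the other hand, Debs \cite{debs} found a completely regular space in which player~II has no winning tactic in the weak game, but can win by consulting the last two moves of her opponent. Call a strategy which consults the last $k$ moves a \emph{$k$-tactic}. Telg\'arsky \cite[p.~236]{telgarsky} conjectured that for every $k\geq2$ there is a space in which player~II has a winning $(k+1)$-tactic in the weak game but no winning $k$-tactic. See also \cite[Conjecture~2]{bjs}.

Later results pointed in the opposite direction. Galvin showed that in a space with a suitable $\pi$-base, player~II can code the history of the run into her moves, so that a $2$-tactic suffices (see \cite{bdmy} for a proof and \cite{so} for an extension). Brian, Dow, Milovich and Yengulalp \cite{bdmy} proved that under $\mathsf{GCH}+\square$ this applies to every regular Hausdorff space. Thus the conjecture can fail for regular spaces. They also showed that the required $\pi$-bases need not exist. But as far as we know, the literature contains no example, even a consistent one, in which player~II wins the weak game and has no winning $2$-tactic.

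In this article we show that a single ccc forcing, over any ground model, makes Telg\'arsky's conjecture true for zero-dimensional Hausdorff spaces. It does the same for the analogous statement about the strong game, and for both games in every infinite length $\kappa$. In particular the conjecture for regular spaces is independent of ZFC, assuming only that ZFC is consistent. We do not decide whether there are nonregular examples in ZFC.

The idea is as follows. Each move determines an element of the directed set
\[\omega_2\times\omega_3\times\cdots\times\omega_{k+1}\times\beth_\omega^+.\]
Player~II can use the first $k$ coordinates to keep a record of the past, but the record moves down by only one coordinate per round. She therefore needs $k$ moves to read it, and $k+1$ moves to compare two consecutive records. The forcing arranges that an unbroken chain of these comparisons wins the game. Against a $k$-tactic, player~I can break the chain by planning finitely many rounds ahead, and the last coordinate prevents player~II from repairing it later.

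Several ingredients are adapted from earlier work. The addresses and roots in the third section are in the spirit of Kuratowski's characterization of the alephs \cite{kuratowski}, and the use of the Erd\H os--Rado theorem to obtain free sets is standard. The forcing is modeled on Hechler's embeddings of partial orders into ${}^\omega\omega$ \cite{hechler}, and the topologies on those associated with Mathias and Hechler forcing. The use of coherent families to produce tactics goes back to \cite{bjs} and \cite{koszmider}.

We proceed as follows. In the next section we define the games and state the main theorem. The third section contains the combinatorics, all of which takes place in ZFC, and the fourth introduces the forcing. In the fifth section we determine exactly how much memory is needed in an auxiliary game. In the last section we realize this game in topological spaces and draw the consequences.

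\section{Games and tactics}

In this section we fix the rules. We follow \cite{cs}, except that we allow $\kappa=\omega$, which gives the classical games.

\begin{defn}
Let $X$ be a nonempty space and $\kappa$ an infinite cardinal. The \emph{weak $\kappa$-Choquet game} in $X$ has $\kappa$ rounds. In round $\alpha$, player~I chooses a nonempty relatively open subset $U_\alpha$ of $X\cap\bigcap_{\beta<\alpha}V_\beta$, and player~II chooses a nonempty relatively open subset $V_\alpha$ of $U_\alpha$. Player~II wins if $\bigcap_{\beta<\alpha}V_\beta\neq\emptyset$ for every limit $\alpha\leq\kappa$. In the \emph{strong $\kappa$-Choquet game}, the move of player~I also includes a point of $U_\alpha$, and $V_\alpha$ must contain this point.
\end{defn}

\begin{defn}
Let $k\geq1$. A \emph{$k$-tactic} for player~II is a function which determines her reply in each round $\alpha$ from the sequence of moves of player~I in those rounds $\beta$ such that $\alpha=\beta+i$ for some $i<k$.
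\end{defn}

Thus she sees the last $k$ moves of her opponent, or fewer just after the start or a limit round. We can now state our result.

\begin{thm}\label{thm:main}
There is a ccc forcing of size $\beth_\omega^+$ which forces the following. For every $k\geq1$ there are zero-dimensional Hausdorff spaces $X_k$ and $Y_k$, of size $\cc$ and weight $\leq\cc$, such that for every infinite cardinal $\kappa$:
\begin{enumerate}
\item in the weak $\kappa$-Choquet game in $X_k$, player~II has a winning $(k+1)$-tactic but no winning $k$-tactic; and
\item in the strong $\kappa$-Choquet game in $Y_k$, player~II has a winning $(k+1)$-tactic but no winning $k$-tactic.
\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{sec:spaces}.

\section{Addresses and roots}

In this section we construct the directed set described in the introduction. We first show how a record can be maintained, and then prove the two lemmas which will be used to destroy it.

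Fix $k\geq1$, and give
\[E=E_k=\omega_2\times\omega_3\times\cdots\times\omega_{k+1}\]
the coordinatewise order. We write $e=(e^1,\ldots,e^k)$, so that $e^i<\omega_{i+1}$. For each $\gamma<\omega_{k+1}$ fix a bijection $h_\gamma\colon\gamma\to|\gamma|$.

Given $e\in E$, we define sets $M^i(e)\subset\omega_{k+1}$ and \emph{address} functions $a^i_e\colon M^{i+1}(e)\to\omega_{i+1}$ by downward recursion on $i$. Let $M^{k+1}(e)=\omega_{k+1}$, let $a^k_e$ be the identity, and put
\begin{align*}
M^i(e)&=\{\xi\in M^{i+1}(e)\mid a^i_e(\xi)<e^i\} &&(1\leq i\leq k),\\
a^{i-1}_e(\xi)&=h_{e^i}(a^i_e(\xi)) &&(2\leq i\leq k,\ \xi\in M^i(e)).
\end{align*}
Each $a^i_e$ is injective, so $|M^i(e)|\leq\omega_i$. The function $a^i_e$ depends only on the coordinates $e^j$ with $j>i$, and $M^i(e)$ depends only on those with $j\geq i$. We think of $M(e)=M^1(e)$ as the set recorded by $e$. It is a subset of $e^k$ of size at most $\omega_1$.

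\begin{defn}
For $e,e'\in E$, write $e\prec e'$ if $e\leq e'$ and $M(e)\cup\{e^k\}\subset M(e')$.
\end{defn}

This relation is transitive, and $e\prec e'$ implies $e<e'$.

\begin{lem}\label{lem:record}
There is a function $g\colon E^k\to E$ with the following property. Suppose that $e_0\leq e_1\leq\cdots$, and that $e_{n+1}\geq g(e_{n-k+1},\ldots,e_n)$ for all large $n$. Let
\[\hat e_n=(e^1_n,e^2_{n-1},\ldots,e^k_{n-k+1})\qquad(n\geq k-1).\]
Then $\hat e_n\prec\hat e_{n+1}$ for all large $n$.
\end{lem}

\begin{proof}
Call $u\in E$ a \emph{mixture} of $w\in E^k$ if for each $j$, the ordinal $u^j$ is the $j$th coordinate of some entry of $w$. There are finitely many mixtures of $w$. So we can choose $g(w)^i<\omega_{i+1}$ greater than $a^i_v(\xi)$ for all mixtures $u,v$ of $w$ and all $\xi\in(M^i(u)\cup\{u^k\})\cap M^{i+1}(v)$.

Let $n$ be large. Clearly $\hat e_n\leq\hat e_{n+1}$. We show by downward induction on $i$ that
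\[M^i(\hat e_n)\cup\{\hat e_n^k\}\subset M^i(\hat e_{n+1}).\]
This is trivial for $i=k+1$. Suppose it holds for $i+1$, and let $l=n-i+1$ and $w=(e_{l-k+1},\ldots,e_l)$. The coordinates $\hat e^j_n$ for $j\geq i$ and $\hat e^j_{n+1}$ for $j>i$ all come from entries of $w$. Hence there are mixtures $u$ and $v$ of $w$ which agree with $\hat e_n$ and $\hat e_{n+1}$, respectively, in these coordinates. If $\xi\in M^i(\hat e_n)\cup\{\hat e^k_n\}$, then $\xi\in M^{i+1}(\hat e_{n+1})=M^{i+1}(v)$ by the induction hypothesis, and
\[a^i_{\hat e_{n+1}}(\xi)=a^i_v(\xi)<g(w)^i\leq e^i_{l+1}=\hat e^i_{n+1}.\]
Thus $\xi\in M^i(\hat e_{n+1})$.
\end{proof}

For each $n$ the argument involves only finitely many terms of the sequence. So the same $g$ works for sequences in any forcing extension.

We next ask which sets can be avoided when elements of $E$ are chosen one at a time, each above a bound set by an opponent.

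\begin{defn}
Let $O$ be a set-valued function on $E^n$. A set $R\subset\bigcup\operatorname{ran}O$ is a \emph{root} of $O$ if for every countable set $P$ disjoint from $R$,
\[\forall b_1\ \exists e_1\geq b_1\ \cdots\ \forall b_n\ \exists e_n\geq b_n\quad O(e_1,\ldots,e_n)\cap P=\emptyset.\]
Here the quantifiers range over $E$. When $n=0$, the single value of $O$ is a root.
\end{defn}

\begin{lem}\label{lem:root}
\begin{enumerate}
\item For any $n$, a function on $E^n$ with countable values has a countable root.
\item A function on $E^{k-1}$ with values of size $\leq\omega_1$ has a root of size $\leq\omega_k$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $Q$ be a partial order in which every set of size $\leq\omega_{i+1}$ has an upper bound, and let $O$ be a function on $Q$ with values of size $\leq\omega_i$. Call a countable set $P\subset\bigcup\operatorname{ran}O$ \emph{unavoidable} if there is $q_P$ such that $O(q)$ meets $P$ for all $q\geq q_P$. There cannot be $\omega_{i+1}$ pairwise disjoint unavoidable sets, since a single value of $O$ would meet them all. Let $R$ be the union of a maximal pairwise disjoint family of unavoidable sets. Then $|R|\leq\omega_i$, and every countable set disjoint from $R$ is disjoint from $O(q)$ for cofinally many $q$.

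Taking $i=0$ and $Q=E$, we see that a function on $E$ with countable values has a countable root.

Now let $1\leq i<k$, and let $O$ be a function on $E$ with values of size $\leq\omega_i$. Write $E=E'\times Q$, where $E'$ consists of the first $i$ factors and $Q=\omega_{i+2}\times\cdots\times\omega_{k+1}$. Apply the first paragraph to $O(e',\cdot)$ for each $e'\in E'$, and take the union of the resulting sets. Since $|E'|=\omega_{i+1}$, this is a root of $O$ of size $\leq\omega_{i+1}$.

Finally, suppose that $O'(e_1,\ldots,e_{n-1})$ is a root of $O(e_1,\ldots,e_{n-1},\cdot)$ for all $e_1,\ldots,e_{n-1}$. Then every root of $O'$ is a root of $O$. Both parts now follow by eliminating the variables one at a time. In (b), the $k-1$ eliminations use the previous paragraph with $i=1,\ldots,k-1$.
\end{proof}

The point of (b) is that a subset of $\omega_{k+1}$ of size $\omega_k$ is bounded. This is where the difference between $k$ and $k+1$ moves will come from.

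Lemma~\ref{lem:root} controls only finitely many rounds. To control the rest of a run we add one more coordinate. Let $\lambda=\beth_\omega^+$, and give
\[D=D_k=E_k\times\lambda\]
the coordinatewise order. We call $d=(e,\beta)\in D$ a \emph{node}, with \emph{label} $e$ and \emph{height} $\beta$. Put $(e,\beta)\prec(e',\beta')$ if $e\prec e'$ and $\beta\leq\beta'$, and write $d\preceq d'$ if $d\prec d'$ or $d=d'$. A \emph{window} is a nonempty sequence of at most $k$ nodes with strictly increasing heights. It is an \emph{$H$-window} if all of its heights lie in $H$.

\begin{lem}\label{lem:free}
Suppose that $W$ assigns a countable subset of $D$ to each window. Then there are a nonempty set $H\subset\lambda$ with no largest element, and a function $W^E$ from $E^k$ to the countable subsets of $E$, such that:
\begin{enumerate}
\item if $w$ is an $H$-window, then every node in $W(w)$ has height less than $\sup H$;
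\item if $w$ is an $H$-window with labels $e_1,\ldots,e_k$, then every node in $W(w)$ has its label in $W^E(e_1,\ldots,e_k)$; and
\item for every countable set $P$ of nodes of height $\geq\min H$, there is $\gamma(P)\in H$ such that $W(w)\cap P=\emptyset$ for each $H$-window $w$ whose heights are all $\geq\gamma(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu=|E|=\omega_{k+1}$. We may assume that each $W(w)$ is nonempty, and we enumerate it in type $\omega$, with repetitions allowed. An \emph{index} of length $l$, where $1\leq l\leq k$, is a pair $\iota=(\bar e,i)\in E^l\times\omega$. For $a\in[\lambda]^l$, let $(e_\iota(a),\beta_\iota(a))$ be the $i$th node of $W(w)$, where $w$ is the window with labels $\bar e$ and heights $a$. There are $\mu$ many indices. So the set $C$ of those $\gamma<\lambda$ which are closed under all the functions $\beta_\iota$ is a club.

We color $\{\gamma_0<\cdots<\gamma_{2k-1}\}\subset C$ by recording, for every index $\iota$ of every length $l$, the value $e_\iota(\gamma_0,\ldots,\gamma_{l-1})$ and whether
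\[\beta_\iota(\gamma_0,\ldots,\gamma_{l-1})=\beta_\iota(\gamma_k,\ldots,\gamma_{k+l-1}).\]
There are at most $2^\mu$ colors. The Erd\H os--Rado theorem \cite{er} states that $\beth_n(\nu)^+\to(\nu^+)^{n+1}_\nu$ for infinite $\nu$ and finite $n$. Since $\beth_{2k-1}(2^\mu)<\beth_\omega$, there is a homogeneous set $H_0\subset C$ of order type $\mu^+$.

Say that $a'$ is \emph{far above} $a$ if at least $k$ elements of $H_0$ lie above $\max a$ and below $\min a'$. For a given $\iota$, the equation $\beta_\iota(a)=\beta_\iota(a')$ holds either for all such pairs in $[H_0]^l$ or for none. In the first case $\beta_\iota$ is constant on $[H_0]^l$, and its value is less than $\sup H_0$ because $H_0\subset C$. Let $H$ be a final segment of $H_0$ lying above all of these constant values.

Part (a) holds because $H\subset C$, and (b) holds because each $e_\iota$ is constant on $[H]^l$. For (c), let $\zeta\geq\min H$ and let $\iota$ be an index. The set of $a\in[H]^l$ with $\beta_\iota(a)=\zeta$ is empty in the first case above. In the second case none of its members is far above another, so their minima are bounded in $H$. As $\zeta$ ranges over the heights of nodes in $P$, we obtain at most $\mu$ many bounds. Let $\gamma(P)$ exceed them all.
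\end{proof}

\section{Generic functions}

In this section we attach a function $f_d\in{}^\omega\omega$ to each node $d$. If $d\leq d'$, then $f_d$ will be large wherever $f_{d'}$ is large enough. If $d\prec d'$, this will hold in a uniform way.

Let $\mathbb D$ be the disjoint union of the sets $D_k$ for $k\geq1$, with no relations between different summands. From now on $\mathbb D$, $\leq$, $\prec$ and $\lambda$ are those of the ground model.

\begin{defn}
A \emph{constraint} is a requirement of one of the following two forms on a function $y$ with values in $\omega\cup\{\infty\}$:
\begin{align*}
&y(d)\leq i\ \Longrightarrow\ y(d')\leq j, &&\text{where }d<d'\text{ and }i,j<\omega;\tag{i}\\
&y(d')\leq\max(y(d),c), &&\text{where }d\prec d'\text{ and }c<\omega.\tag{ii}
\end{align*}
We say that the constraint goes \emph{from} $d$ \emph{to} $d'$. A \emph{solution} of a set of constraints is a function which satisfies all of them.
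\end{defn}

Any constraint from $d$ is satisfied if $y(d)=\infty$. Moreover, let $y$ be a solution of a finite set $C$, and let $b<\omega$ exceed each number $i$ which occurs in a constraint of type (i) in $C$. Then $\min(y,b)$ is again a solution of $C$. We call it a \emph{truncation} of $y$.

\begin{defn}
A condition $p\in\PP$ consists of a finite set $F_p\subset\mathbb D$, a number $n_p<\omega$, a matrix $f_p\colon F_p\times n_p\to\omega$, and a finite set $C_p$ of constraints between nodes of $F_p$, such that each column $f_p(\cdot,m)$ is a solution of $C_p$. We put $q\leq p$ if $F_q\supset F_p$, $n_q\geq n_p$, $f_q\supset f_p$ and $C_q\supset C_p$.
\end{defn}

There are three basic ways to extend a condition. We can add a node, with a row of zeros. We can add any $\omega$-valued solution of $C_p$ as a new column. And we can add a constraint from $d$ to $d'$, provided that its number $j$ or $c$ is at least as large as every entry in the row of $d'$.

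\begin{lem}\label{lem:amalgam}
The forcing $\PP$ is ccc. Any two compatible conditions $p,q$ have a common extension $r$ with $F_r=F_p\cup F_q$ and $C_r=C_p\cup C_q$.
\end{lem}

\begin{proof}
By the $\Delta$-system lemma, among uncountably many conditions there are two which have the same number of columns and agree on their common rows. Their union is a condition. For the second statement, take any common extension and discard its other nodes and constraints.
\end{proof}

We call such an $r$ an \emph{amalgam} of $p$ and $q$. A generic filter yields total functions $f_d\in{}^\omega\omega$ for $d\in\mathbb D$, namely the rows of the generic matrix. We write
\[A(d,j)=\{m<\omega\mid f_d(m)\geq j\}.\]
For fixed $d$, these sets decrease with $j$ and have empty intersection.

\begin{lem}\label{lem:generic}
The following hold in the generic extension.
\begin{enumerate}
\item If $d\leq d'$, then for every $j$ there is $j'$ with $A(d',j')\subset A(d,j)$. In particular, if $x\in{}^\omega\omega$ and $f_{d'}\circ x\to\infty$, then $f_d\circ x\to\infty$.
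\item If $d\prec d'$, then there is $c(d,d')<\omega$ such that $A(d',j)\subset A(d,j)$ for all $j>c(d,d')$.
\item Let $K,L\subset\mathbb D$ be finite, with $d\not\leq d'$ whenever $d\in K$ and $d'\in L$, and let $j<\omega$. Then there are infinitely many $m$ such that $f_d(m)=0$ for all $d\in K$ and $f_d(m)\geq j$ for all $d\in L$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) hold because the appropriate constraints can be added densely. For (c), let $p$ be a condition with $K\cup L\subset F_p$, and let $b\geq j$ exceed all numbers occurring in $C_p$. Put $y(z)=0$ if $z\geq d$ for some $d\in K$, and $y(z)=b$ otherwise. Since constraints go upward, $y$ is a solution of $C_p$. We can add it as a column as often as we wish.
\end{proof}

\section{An auxiliary game}

In this section we isolate the game which underlies both parts of Theorem~\ref{thm:main}. We again fix $k$, and write $D=D_k$ and $E=E_k$.

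A \emph{triple} is a tuple $t=(s,d,j)$ with $s\in{}^{<\omega}\omega$, $d\in D$ and $1\leq j<\omega$. We call $s$ its \emph{stem}. In the generic extension, put $(s',d',j')\leq(s,d,j)$ if
\begin{itemize}
\item $s\subset s'$, and every entry of $s'$ beyond $s$ lies in $A(d,j)$; and
\item $A(d',j')\subset A(d,j)$.
\end{itemize}
This relation is reflexive and transitive. By Lemma~\ref{lem:generic}(c), the second clause implies $d\leq d'$.

\begin{defn}
In the game $\Gamma_k$, players I and II alternately choose triples
\[t_0\geq t_0'\geq t_1\geq t_1'\geq\cdots.\]
Write $t_n=(s_n,d_n,j_n)$ and $x=\bigcup_ns_n$. Player~II wins if $x$ is finite, or if $f_{d_n}\circ x\to\infty$ for every $n$.
\end{defn}

Tactics in $\Gamma_k$ are defined as before.

\begin{thm}\label{thm:upper}
In the generic extension, player~II has a winning $(k+1)$-tactic in $\Gamma_k$. It never changes the stem, and it ensures that $\min A(d_n,j_n)\to\infty$.
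\end{thm}

\begin{proof}
In rounds $n<k$ she repeats the move of player~I. Now let $n\geq k$. Write $d_l=(e_l,\beta_l)$, and let $z_l=(\hat e_l,\beta_l)$, with $\hat e_l$ and $g$ as in Lemma~\ref{lem:record}. Note that $z_l\leq d_l$. From the last $k+1$ moves she can compute both $z_{n-1}$ and $z_n$. Let $c_n=c(z_{n-1},z_n)$ if $z_{n-1}\prec z_n$, and $c_n=0$ otherwise. Let
\[b_n=\max(c_n,\min A(d_n,j_n))+1.\]
She chooses a node $d'\geq d_n$ whose label is at least $g(e_{n-k+1},\ldots,e_n)$. Using Lemma~\ref{lem:generic}(a), she then chooses $j'$ so large that
\[A(d',j')\subset A(d_n,j_n)\cap A(z_n,b_n)\quad\text{and}\quad\min A(d',j')\geq b_n,\]
and she plays $(s_n,d',j')$.

Consider a run which follows this tactic. We have $b_{n+1}>\min A(d_{n+1},j_{n+1})\geq b_n$, so both sequences tend to infinity. By Lemma~\ref{lem:record} there is $n_0\geq k$ such that $z_n\prec z_{n+1}$ for all $n\geq n_0$. If $n_0\leq l\leq n$, then $b_n$ exceeds each of $c_{l+1},\ldots,c_n$. Hence
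\[A(z_n,b_n)\subset A(z_{n-1},b_n)\subset\cdots\subset A(z_l,b_n).\]
Suppose that $x$ is infinite. Every entry of $x$ beyond $s_n$ lies in $A(z_n,b_n)$, so $f_{z_l}\circ x\to\infty$ for all $l\geq n_0$. Since $d_n\leq z_l$ whenever $l\geq n+k-1$, it follows that $f_{d_n}\circ x\to\infty$ for every $n$.
\end{proof}

We now come to the main step. Player~I will fix a node $d^*$ and try to add a zero of $f_{d^*}$ to the stem in every round. Rather than construct an infinite run in the extension, we show that the tree of finite attempts has no rank function.

\begin{thm}\label{thm:lower}
In the generic extension, player~II has no winning $k$-tactic in $\Gamma_k$.
\end{thm}

\begin{proof}
We work in the ground model, which contains all triples. Suppose that $p_0$ forces $\dot\tau$ to be a winning $k$-tactic. We may assume that $\dot\tau$ assigns a triple to every nonempty sequence $\bar t$ of at most $k$ triples. For each such $\bar t$, fix a maximal antichain $\mathcal A(\bar t)$ below $p_0$ such that each $q\in\mathcal A(\bar t)$ decides $\dot\tau(\bar t)$, and $F_q$ contains the node of the decided value.

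For a window $w$, let $W(w)$ be the union of the sets $F_q\cap D$, where $q\in\mathcal A(\bar t)$ and $\bar t$ has $w$ as its sequence of nodes. This set is countable, since $\PP$ is ccc. Fix $H$, $W^E$ and $\gamma(\cdot)$ as in Lemma~\ref{lem:free}.

By Lemma~\ref{lem:root}(a), for each $\bar e=(e_1,\ldots,e_{k-1})$ there is a countable root $R(\bar e)\subset E$ of the function
\begin{equation}\label{eq:first}
(e_k,\ldots,e_{2k-1})\longmapsto\bigcup_{i=1}^kW^E(e_i,\ldots,e_{i+k-1}).
\end{equation}
By Lemma~\ref{lem:root}(b), the function
\begin{equation}\label{eq:second}
\bar e\longmapsto\bigcup\{M(e)\mid e\in R(\bar e)\}
\end{equation}
has a root $R^*\subset\omega_{k+1}$ of size $\leq\omega_k$. Fix a node $d^*$ of height $\min H$ whose label has $k$th coordinate greater than $\sup R^*$.

Let $\dot T$ name the tree of all sequences $(t_0,\ldots,t_n)$ of moves of player~I in partial runs following $\dot\tau$ such that
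\begin{itemize}
\item $d_0\geq d^*$; and
\item for each $l<n$, the stem $s_{l+1}$ properly extends $s_l$ and ends in a zero of $f_{d^*}$.
\end{itemize}
By Lemma~\ref{lem:generic}(a), an infinite branch would give a run lost by player~II. So $p_0$ forces that $\dot T$ is well-founded. Let $\dot\rho$ name its rank function, extended by $0$ to sequences outside the tree.

A \emph{state} consists of a condition $r\leq p_0$, a sequence of triples $\bar t=(t_0,\ldots,t_n)$, a triple $t'=(s',d',j')$, and a function $y\colon F_r\to\omega\cup\{\infty\}$, such that:
\begin{itemize}
\item $r$ forces that $\bar t\in\dot T$ and that $t'$ is the reply of $\dot\tau$ in round $n$;
\item the heights of $d_0,\ldots,d_n$ are strictly increasing and lie in $H$, and the height of $d'$ is less than $\sup H$;
\item $d^*,d'\in F_r$, and $y$ is a solution of $C_r$ with $y(d^*)=0$ and $y(d')\geq j'$; and
\item every node $z$ with $y(z)<\infty$ satisfies $z\geq d^*$.
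\end{itemize}
We call the nodes with $y(z)<\infty$ \emph{bounded}. A node $d$ is \emph{admissible} for the state if $d\geq d'$, and the height of $d$ lies in $H$ and exceeds that of $d'$. Since $d'\geq d_n$, the last $k$ terms of $(d_0,\ldots,d_n,d)$, or all of them if there are fewer, then form an $H$-window. We call it the \emph{next window}.

\begin{claim}\label{claim:round}
Suppose that $d$ is admissible for a state, and that $W(w)$ contains no bounded node, where $w$ is the next window. Then there is a state with a stronger condition and the same bounded nodes, in which player~I has made one further move, with node $d$.
\end{claim}

\begin{proof}[Proof of claim]
If $d\notin F_r$, add it and put $y(d)=\infty$. For some large $j$, add the constraint
\[y(d')\leq j'-1\ \Longrightarrow\ y(d)\leq j-1.\]
Our $y$ satisfies it because $y(d')\geq j'$, and it forces $A(d,j)\subset A(d',j')$. Next add a truncation $\min(y,b)$ with $b\geq j'$ as a new column, say column $m$. The resulting condition $r_1$ forces that $f_{d^*}(m)=0$ and $m\in A(d',j')$. Thus, with $t_{n+1}=(s'{}^\smallfrown m,d,j)$, it forces $(t_0,\ldots,t_{n+1})\in\dot T$.

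Choose $q$ compatible with $r_1$ in the antichain which decides the next reply. Pass to an amalgam of $r_1$ and $q$, and extend $y$ by $\infty$. No node of $F_q$ is bounded, since bounded nodes lie in $D$ and $F_q\cap D\subset W(w)$. Therefore $y$ satisfies $C_q$, and $y$ takes the value $\infty$ at the node of the new reply. That node has height less than $\sup H$ by Lemma~\ref{lem:free}(a).
\end{proof}

Deciding a rank may create new bounded nodes. The next claim shows where they can lie.

\begin{claim}\label{claim:absorb}
Let a state be given, and let $\mathcal A$ be a maximal antichain below $p_0$. Let $P$ consist of the bounded nodes together with all $z\geq d^*$ which belong to $F_q$ for some $q\in\mathcal A$. Then there is a state with the same moves, whose condition extends both $r$ and a member of $\mathcal A$, and in which every bounded node $z$ satisfies $z_0\preceq z$ for some $z_0\in P$.
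\end{claim}

\begin{proof}[Proof of claim]
First add a truncation $\min(y,b)$ with $b\geq j'$ as a new column $m$ of $r$. Choose $q\in\mathcal A$ compatible with the result, and let $r'$ be an amalgam. Let $y'$ be column $m$ of $r'$. It is a solution of $C_{r'}=C_r\cup C_q$ which extends $\min(y,b)$. Put
\[Z'=\{z\in F_{r'}\mid z_0\preceq z\text{ for some }z_0\in P\},\]
and let $y''$ agree with $y'$ on $Z'$ and take the value $\infty$ elsewhere. Then $y''(d^*)=0$ and $y''(d')\geq j'$, and all nodes of $Z'$ are $\geq d^*$.

It remains to check that $y''$ is a solution. We need only consider a constraint from some $z\in Z'$ to some $z'\notin Z'$. Here $z'>z\geq d^*$. The constraint does not belong to $C_q$, since otherwise $z'\in P$. It is not of type (ii), since $\prec$ is transitive. So it is a constraint $y(z)\leq i\Rightarrow y(z')\leq j$ belonging to $C_r$. Since $z'\notin P$ we have $y(z')=\infty$, and hence $y(z)>i$. Thus $y''(z)=\min(y(z),b)>i$, and the constraint is satisfied.
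\end{proof}

Let $Z$ be the set of bounded nodes of a state. We call the state \emph{clean} if the last $k$ of the nodes $d_0,\ldots,d_n$, or all of them if there are fewer, have height at least $\gamma(Z)$. Starting from a clean state, we can apply Claim~\ref{claim:round} repeatedly with arbitrary admissible nodes, by Lemma~\ref{lem:free}(c).

\begin{claim}\label{claim:cycle}
Given a clean state with moves $\bar t$, there is a clean state whose moves properly extend $\bar t$, and whose condition is stronger and decides $\dot\rho(\bar t)$.
\end{claim}

\begin{proof}[Proof of claim]
Fix a maximal antichain $\mathcal A$ below $p_0$ of conditions deciding $\dot\rho(\bar t)$, and define $P$ as in Claim~\ref{claim:absorb}. Then $P$ is countable and its members are $\geq d^*$. So the countable set $P^*=\{e^k\mid(e,\beta)\in P\}$ is disjoint from $R^*$. We proceed in three steps.

First, apply Claim~\ref{claim:round} $k-1$ times, using admissible nodes of height at least $\gamma(P)$. Admissibility places only a lower bound on each label. Since $R^*$ is a root of \eqref{eq:second}, we can choose the labels $\bar e=(e_1,\ldots,e_{k-1})$ so that
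\begin{equation}\label{eq:avoid}
M(e)\cap P^*=\emptyset\quad\text{for all }e\in R(\bar e).
\end{equation}

Second, apply Claim~\ref{claim:absorb} to $\mathcal A$. The bounded nodes did not change in the first step, so $P$ is still the set occurring in that claim. Let $Z'$ be the new set of bounded nodes, and let $S$ be the set of labels of the nodes in $Z'\smallsetminus P$. If $(e,\beta)\in Z'\smallsetminus P$, then $z_0\prec(e,\beta)$ for some $z_0\in P$, and so $M(e)$ meets $P^*$. By \eqref{eq:avoid}, the finite set $S$ is disjoint from $R(\bar e)$.

Third, play $k$ further rounds, using admissible nodes of height at least $\gamma(P)$ and $\gamma(Z')$. Since $R(\bar e)$ is a root of \eqref{eq:first}, we can choose their labels $e_k,\ldots,e_{2k-1}$ by a rule which guarantees that the value of \eqref{eq:first} misses $S$, whatever the lower bounds turn out to be. In particular, $W^E(e_i,\ldots,e_{i+k-1})$ misses $S$ as soon as $e_{i+k-1}$ has been chosen.

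We check that Claim~\ref{claim:round} applies in the $i$th of these rounds. The next window $w$ has labels $e_i,\ldots,e_{i+k-1}$, and its heights are at least $\gamma(P)$. So $W(w)$ misses $P$ by Lemma~\ref{lem:free}(c), and it misses $Z'\smallsetminus P$ by Lemma~\ref{lem:free}(b). After the $k$ rounds, the last $k$ heights are at least $\gamma(Z')$, so the state is clean.
\end{proof}

To obtain a first clean state, take $d_0\geq d^*$ with height in $H$ and at least $\gamma(\{d^*\})$, and let $t_0=(\emptyset,d_0,1)$. Choose any $q\in\mathcal A((t_0))$. Then $d^*\notin F_q$. Add $d^*$ to $q$, and let $y$ be $0$ at $d^*$ and $\infty$ elsewhere.

Iterating Claim~\ref{claim:cycle}, we get conditions $r_0\geq r_1\geq\cdots$, sequences $\bar t_0\subsetneq\bar t_1\subsetneq\cdots$ and ordinals $\rho_n$, such that $r_n$ forces $\bar t_n\in\dot T$ and $r_{n+1}$ forces $\dot\rho(\bar t_n)=\rho_n$. Then $r_{n+2}$ forces $\rho_{n+1}<\rho_n$. This gives an infinite descending sequence of ordinals, a contradiction.
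\end{proof}

\section{Topological realizations}\label{sec:spaces}

In this section we turn $\Gamma_k$ into a weak Choquet game and into a strong one. We work in the generic extension. For a triple $t=(s,d,j)$, let
\begin{align*}
B(t)&=\{x\in{}^\omega\omega\mid s\subset x,\ x(l)\in A(d,j)\text{ for all }l\geq|s|,\ f_d\circ x\to\infty\},\\
N(t)&=B(t)\cup\{s'\in{}^{<\omega}\omega\mid(s',d,j)\leq t\}.
\end{align*}
Since $f_d$ is unbounded, for each $m\in A(d,j)$ there is an element of $B(t)$ extending $s^\smallfrown m$.

\begin{lem}\label{lem:order}
The relations $t'\leq t$, $B(t')\subset B(t)$ and $N(t')\subset N(t)$ are equivalent.
\end{lem}

\begin{proof}
The first implies the third by Lemma~\ref{lem:generic}(a), and the third implies the second. Suppose that $B(s',d',j')\subset B(s,d,j)$. For each of the infinitely many $m\in A(d',j')$, some extension of $s'{}^\smallfrown m$ lies in $B(s,d,j)$. It follows that $s\subset s'$, and that the entries of $s'$ beyond $s$, as well as all such $m$, lie in $A(d,j)$.
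\end{proof}

\begin{defn}
The space $X_k$ is the set ${}^\omega\omega$ with the topology generated by the cylinders $[s]=\{x\mid s\subset x\}$, the sets $B(t)$, and the complements of the sets $B(t)$.
\end{defn}

This topology refines that of the Baire space and is generated by clopen sets. So $X_k$ is Hausdorff and zero-dimensional.

\begin{lem}\label{lem:pibase}
Every nonempty open subset of $X_k$ contains a set $B(t)$.
\end{lem}

\begin{proof}
Consider a basic open set
\[U=[s]\cap\bigcap_{a\in I}B(s_a,d_a,j_a)\smallsetminus\bigcup_{a\in J}B(s_a,d_a,j_a),\]
where $I$ and $J$ are finite, and let $x\in U$. Let $J_0$ be the set of $a\in J$ with $f_{d_a}\circ x\not\to\infty$. For $a\in J\smallsetminus J_0$, the fact that $x\notin B(s_a,d_a,j_a)$ is witnessed by an initial segment of $x$. By lengthening $s$ along $x$, we may assume that $s$ contains these witnesses and is longer than every $s_a$.

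By Lemma~\ref{lem:generic}(a), no $d_a$ with $a\in J_0$ lies below or equals a $d_{a'}$ with $a'\in I$. So Lemma~\ref{lem:generic}(c) gives $m\in\bigcap_{a\in I}A(d_a,j_a)$ with $f_{d_a}(m)=0$ for all $a\in J_0$. Choose $d$ above all $d_a$ with $a\in I$, and $j$ with $A(d,j)\subset\bigcap_{a\in I}A(d_a,j_a)$. Then $B(s^\smallfrown m,d,j)\subset U$.
\end{proof}

\begin{prop}\label{prop:weak}
For every infinite $\kappa$, player~II has a winning $(k+1)$-tactic but no winning $k$-tactic in the weak $\kappa$-Choquet game in $X_k$.
\end{prop}

\begin{proof}
Let $\sigma$ be the tactic of Theorem~\ref{thm:upper}. For each nonempty open $U$, fix a triple $t(U)$ with $B(t(U))\subset U$. If the last move of player~I is a singleton, player~II repeats it. Otherwise she applies $\sigma$ to the triples $t(U)$ of the moves she can see. If the result is $(s,d,j)$, she plays $B(s^\smallfrown m,d,j)$, where $m=\min A(d,j)$.

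By Lemma~\ref{lem:order}, the triples $t(U_n)$ for $n<\omega$ are the moves of player~I in a run of $\Gamma_k$ following $\sigma$. The union $x$ of their stems is infinite. Since $\sigma$ is winning, $x$ belongs to each $B(t(U_n))$. Thus $\bigcap_{n<\omega}U_n=\{x\}$, and every later move equals $\{x\}$. So player~II wins.

Now suppose that $\tau$ is a winning $k$-tactic. We define a $k$-tactic in $\Gamma_k$ by applying $\tau$ to the sets $B(t)$ for the visible triples $t$, and choosing $t'$ such that $B(t')$ is contained in the result. This is possible and legal by Lemmas~\ref{lem:pibase} and~\ref{lem:order}. In any run following this tactic, the sets $B(t_n)$ are the first $\omega$ moves of player~I in a run following $\tau$, so they have a common point. If $x=\bigcup_ns_n$ is infinite, this point is $x$, and hence $f_{d_n}\circ x\to\infty$ for all $n$. Thus the tactic is winning, contrary to Theorem~\ref{thm:lower}.
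\end{proof}

In the strong game, player~II must keep the point named by her opponent. To leave her all the moves she needs, we make the finite sequences into points and isolate the infinite ones.

\begin{defn}
The space $Y_k$ is the set ${}^{<\omega}\omega\cup{}^\omega\omega$, where each infinite sequence is isolated, and the sets $N(s,d,j)$ form a neighborhood base at the finite sequence $s$.
\end{defn}

\begin{lem}
This defines a zero-dimensional Hausdorff topology in which each $N(t)$ is clopen.
\end{lem}

\begin{proof}
The sets $N(s,d,j)$ with a fixed stem are directed downward, by Lemma~\ref{lem:generic}(a) and the directedness of $D$. If $s'\in N(s,d,j)$ is finite, then $N(s',d,j)\subset N(s,d,j)$. So we have a topology in which these sets are open.

Suppose that a finite sequence $s'$ is a proper initial segment of a sequence $v$. For any $d$ and all large $j'$ we have $v(|s'|)\notin A(d,j')$, and then $N(s',d,j')$ contains no extension of $v$. It follows that infinite sequences are closed points. It also follows that a proper initial segment of $s$ has a neighborhood missing $N(s,d,j)$. Any other finite sequence outside $N(s,d,j)$ has no extension in that set. Thus $N(s,d,j)$ is closed, and the space has a clopen base. This base separates points, since $N(s,d,j)$ contains only extensions of $s$.
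\end{proof}

\begin{prop}\label{prop:strong}
For every infinite $\kappa$, player~II has a winning $(k+1)$-tactic but no winning $k$-tactic in the strong $\kappa$-Choquet game in $Y_k$.
\end{prop}

\begin{proof}
For each open $U$ and finite $s\in U$, fix a triple $t(U,s)$ with stem $s$ such that $N(t(U,s))\subset U$. If player~I names an infinite sequence or plays a singleton, player~II replies with the singleton of his point. Otherwise she applies the tactic $\sigma$ of Theorem~\ref{thm:upper} to the triples of the moves she can see, and plays $N(t')$, where $t'$ is the result. This is legal because $\sigma$ does not change the stem.

If she ever plays a singleton, she wins. If she does not do so in any finite round, then by Lemma~\ref{lem:order} the triples $t_n=t(U_n,s_n)$ are the moves of player~I in a run following $\sigma$. The sequence $x=\bigcup_ns_n$, whether finite or infinite, belongs to every $N(t_n)$. It is the only such point. When $x$ is finite, this uses $\min A(d_n,j_n)\to\infty$. So every later move is $\{x\}$, and again she wins.

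Suppose that $\tau$ is a winning $k$-tactic. Translate each move $t_n$ of player~I in $\Gamma_k$ into the set $N(t_n)$ with the point $s_n$. Reply with a triple $t_n'$ with stem $s_n$ such that $N(t_n')$ is contained in the reply of $\tau$. By Lemma~\ref{lem:order}, this is a $k$-tactic in $\Gamma_k$, and in every run following it $\bigcap_nN(t_n)\neq\emptyset$. If $x=\bigcup_ns_n$ is infinite, it follows that $x\in B(t_n)$ for all $n$. So the tactic is winning, contrary to Theorem~\ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The forcing $\PP$ is ccc, has size $\lambda$, and does not depend on $k$. By Lemma~\ref{lem:generic}(c), the functions $f_d$ are pairwise distinct, so $\lambda\leq\cc$ in the extension. Hence there are at most $\cc$ triples, and $X_k$ and $Y_k$ have weight $\leq\cc$. Now apply Propositions~\ref{prop:weak} and~\ref{prop:strong}.
\end{proof}

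We can now draw the consequences announced in the introduction.

\begin{cor}
If ZFC is consistent, then each of the following statements about the Banach--Mazur game is independent of ZFC.
\begin{enumerate}
\item For every $k\geq2$ there is a regular Hausdorff space in which player~II has a winning $(k+1)$-tactic but no winning $k$-tactic.
\item There is a regular Hausdorff space in which player~II has a winning strategy, but no winning $k$-tactic for any $k$.
\end{enumerate}
\end{cor}

\begin{proof}
Statement (a) holds in the extension of Theorem~\ref{thm:main}. So does (b), as witnessed by the topological sum of the spaces $X_k$. Indeed, player~II wins there by first moving into a single summand, and a winning $k$-tactic would restrict to one in $X_k$.

The Main Theorem of \cite{bdmy} states that under $\mathsf{GCH}+\square$, if player~II has a winning strategy in a regular Hausdorff space, then she has a winning $2$-tactic. So both statements fail in $L$.
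\end{proof}

Recall from \cite{cs} that a space is \emph{strong $\kappa$-Choquet} if player~II has a winning strategy in its strong $\kappa$-Choquet game. The next result shows that the passage to the dynamic game in \cite[\S4]{cs} cannot be replaced by any fixed finite amount of memory.

\begin{cor}
It is consistent that for some uncountable $\kappa=\kappa^{<\kappa}$, there is a regular Hausdorff strong $\kappa$-Choquet space of weight $\leq\kappa$ in which player~II has no winning $k$-tactic in the strong $\kappa$-Choquet game for any $k$.
\end{cor}

\begin{proof}
Force with $\PP$ over a model of $\mathsf{GCH}$, so that $\lambda=\aleph_{\omega+1}$. Counting nice names shows that $2^{\aleph_0}=2^{\aleph_\omega}=\aleph_{\omega+1}$ in the extension. So $\kappa=\cc$ satisfies $\kappa^{<\kappa}=\kappa$. The topological sum of the spaces $Y_k$ is as required.
\end{proof}

The theorem of \cite{bdmy} needs a regularity assumption, and it concerns only the weak game. This leaves two places where examples might exist outright.

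\begin{question}
Does ZFC prove Telg\'arsky's conjecture for Hausdorff spaces which need not be regular? Does it prove the analogous statement for the strong Choquet game in regular Hausdorff spaces?
\end{question}

\begin{thebibliography}{BDMY21}

\bibitem[BDMY21]{bdmy}
Will Brian, Alan Dow, David Milovich, and Lynne Yengulalp.
Telg\'arsky's conjecture may fail.
\emph{Israel J. Math.}, 242:325--358, 2021. arXiv:1912.03327.

\bibitem[BJS93]{bjs}
Tomek Bartoszy\'nski, Winfried Just, and Marion Scheepers.
Covering games and the Banach--Mazur game: $k$-tactics.
\emph{Canad. J. Math.}, 45:897--929, 1993.

\bibitem[Cho69]{choquet}
Gustave Choquet.
\emph{Lectures on analysis. Vol.~I}.
W.~A. Benjamin, New York--Amsterdam, 1969.

\bibitem[CS16]{cs}
Samuel Coskey and Philipp Schlicht.
Generalized Choquet spaces.
\emph{Fund. Math.}, 232:227--248, 2016.

\bibitem[Deb85]{debs}
Gabriel Debs.
Strat\'egies gagnantes dans certains jeux topologiques.
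\emph{Fund. Math.}, 126:93--105, 1985.

\bibitem[DM10]{dm}
Fran\c{c}ois G. Dorais and Carl Mummert.
Stationary and convergent strategies in Choquet games.
\emph{Fund. Math.}, 209:59--79, 2010.

\bibitem[ER56]{er}
Paul Erd\H os and Richard Rado.
A partition calculus in set theory.
\emph{Bull. Amer. Math. Soc.}, 62:427--489, 1956.

\bibitem[GT86]{gt}
Fred Galvin and Rastislav Telg\'arsky.
Stationary strategies in topological games.
\emph{Topology Appl.}, 22:51--69, 1986.

\bibitem[Hec74]{hechler}
Stephen H. Hechler.
On the existence of certain cofinal subsets of ${}^\omega\omega$.
In \emph{Axiomatic set theory}, Proc. Sympos. Pure Math. 13, Part~II, pages 155--173. Amer. Math. Soc., 1974.

\bibitem[Kos93]{koszmider}
Piotr Koszmider.
On coherent families of finite-to-one functions.
\emph{J. Symbolic Logic}, 58:128--138, 1993.

\bibitem[Kur51]{kuratowski}
Casimir Kuratowski.
Sur une caract\'erisation des alephs.
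\emph{Fund. Math.}, 38:14--17, 1951.

\bibitem[S\"O26]{so}
Servet Soyarslan and S\"uleyman \"Onal.
An extension of Galvin's theorem related to the Banach--Mazur game.
Preprint, arXiv:2610.26643, 2026.

\bibitem[Tel87]{telgarsky}
Rastislav Telg\'arsky.
Topological games: on the 50th anniversary of the Banach--Mazur game.
\emph{Rocky Mountain J. Math.}, 17:227--276, 1987.

\end{thebibliography}

\end{document}
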